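\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsthm,enumitem,microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\PsiG}{\Psi_{\mathrm{G}}}
\newcommand{\cyl}{\mathcal{C}}

\begin{document}

\title[Spherical-cap bubbles]{Spherical-cap bubbles: free streamlines and the Davies--Taylor law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A large gas bubble rising through an unbounded liquid takes the form of a spherical cap. In the inviscid model of Moore and of Rippin and Davidson, the bubble is followed by an infinite stagnant wake, the surrounding flow is steady, axisymmetric and irrotational, and surface tension is neglected. The entire boundary of the flow is free.

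We prove that for every volume and every rise speed this problem has exactly one solution whose radius increases with depth. There is a single critical value of the dimensionless volume. Above it the nose of the bubble is round, at the critical value it is Garabedian's cone, and below it the nose is a cusp. We also show that, among the round bubbles, the Froude number $U/\sqrt{gR}$ formed with the radius of curvature at the nose takes every positive value exactly once. Thus exactly one solution obeys the Davies--Taylor law $U=\frac23\sqrt{gR}$, but the model does not select the constant $\frac23$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A large bubble of gas rising through water has an upper surface that is close to a piece of a sphere and a base that is nearly flat. It keeps this shape while climbing at a constant speed $U$. In 1950, Davies and Taylor~\cite{DT} proposed that
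\begin{equation}\label{DT law}
  U=\tfrac23\sqrt{gR},
\end{equation}
where $g$ is the gravitational acceleration and $R$ is the radius of curvature at the nose. They inserted the potential flow past a solid sphere into Bernoulli's condition and matched the leading terms at the stagnation point. The formula agrees well with experiment and has become a textbook example~\cite[Section 6.11]{Batchelor}. The flow used to derive it, however, does not have constant pressure on the bubble, and so it is not a solution of the free boundary problem.

In a steady solution the buoyancy must be balanced by drag, which d'Alembert's paradox forbids for potential flow around a closed body. Moore~\cite{Moore} therefore attached to the bubble an infinite stagnant wake of Helmholtz--Kirchhoff type, and Rippin and Davidson~\cite{RD} computed a solution of the resulting free streamline problem; see the surveys~\cite{Harper,WP}. For the planar version, Vanden-Broeck~\cite{VB86} found numerically a one-parameter family of solutions with round, pointed and cusped noses. A similar lack of selection occurs for long bubbles confined by walls~\cite{Garabedian57,VB84,DVB}. To our knowledge, no existence or uniqueness theorem has been available for the axisymmetric spherical-cap problem. In particular, it has not been known whether \eqref{DT law} holds for any exact solution.

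The closest rigorous results are of two kinds. Axisymmetric cavities and jets were constructed by Garabedian, Lewy and Schiffer~\cite{GLS}, Caffarelli and Friedman~\cite{CF}, and Alt, Caffarelli and Friedman~\cite{ACFgravity,ACFaxial}. There the free streamline is anchored to a rigid obstacle or nozzle, whereas here it must find its own way to the axis, where both the equation and the boundary condition degenerate. Such degenerate points were studied locally by Garabedian~\cite{Garabedian85}, who found an explicit conical flow, and by V\u{a}rv\u{a}ruc\u{a} and Weiss~\cite{VW}, who classified the blowup limits under a growth assumption. We also mention the recent construction of steady inviscid bubbles with surface tension and without gravity by Meyer, Niebel and Seis~\cite{MNS}.

In this work we solve the axisymmetric problem for all values of the parameters, in the class of bubbles whose radius increases with depth. We then determine the shape of the nose and the range of $U/\sqrt{gR}$.

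\subsection{The rising bubble problem}

We use a frame moving with the bubble, with cylindrical coordinates $(x,r)$ in which $x$ points \emph{downward}. The liquid has unit density, velocity $(u,v)$ and speed $q$, and $(u,v)\to(U,0)$ at infinity. Take the pressure in the gas to be zero, and choose the origin of $x$ so that the pressure in the moving liquid is $gx-q^2/2$. The wake is at rest in this frame, and its pressure is the ambient one, $gx-U^2/2$. Continuity of the pressure then has three consequences: the base of the bubble lies in the plane $x=U^2/2g$, we have $q^2=2gx$ on the cap, and $q=U$ on the vortex sheet bounding the wake.

Take $U$ and $U^2/2g$ as the units of velocity and length, so that $g=1/2$. Let $f(x)$ be the radius of the bubble or its wake at depth $x$, and set
\[
  \Omega=\{(x,r):r>f(x)\},\qquad S=\{(x,f(x)):f(x)>0\},\qquad Q(x)=\min\{x_+,1\}^{1/2}.
\]
In terms of the Stokes stream function $\psi$, for which $u=\psi_r/r$ and $v=-\psi_x/r$, the problem is
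\begin{equation}\label{problem}
  \left\{\begin{aligned}
    \psi_{xx}+\psi_{rr}-\psi_r/r&=0 &\qquad&\text{in }\Omega,\\
    \psi&=0 &&\text{on }\partial\Omega,\\
    q&=Q(x) &&\text{on }S,\\
    (u,v)&\to(1,0) &&\text{as }|(x,r)|\to\infty\text{ in }\Omega.
  \end{aligned}\right.
\end{equation}

\begin{definition}\label{bubble definition}
A \emph{bubble} is a solution $(\psi,f)$ of \eqref{problem} with the following properties. The function $f\colon\R\to[0,\infty)$ is continuous and nondecreasing, and $\{f>0\}=(x_0,\infty)$ for some $x_0\in[0,1)$. The curve $S$ is locally of class $C^{1,\alpha}$ for some $\alpha>0$. Finally, $\psi\in C^0(\overline\Omega)\cap C^1(\Omega\cup S)\cap C^2(\Omega)$, and $q$ is bounded.
\end{definition}

We call $(x_0,0)$ the \emph{nose} and $(1,f(1))$ the \emph{rim}. The \emph{volume} of the bubble is
\[
  V=\pi\int_0^1 f(x)^2\,dx .
\]
If $\mathcal V$ is the dimensional volume of the gas, then $V=8g^3\mathcal V/U^6$.

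\subsection{Main results}

Our first result describes the set of all bubbles.

\begin{theorem}[Existence and uniqueness]\label{existence theorem}
For every $V>0$ there is exactly one bubble $(\psi_V,f_V)$ of volume $V$. Its boundary is real analytic away from the nose and the rim. The function $f_V$ is strictly increasing on $[x_0,\infty)$ and strictly concave on $[1,\infty)$, and
\begin{equation}\label{wake law}
  f_V(x)\sim\Big(\frac{4V}{\pi}\Big)^{1/4}\frac{x^{1/2}}{(\log x)^{1/4}}\qquad\text{as }x\to\infty .
\end{equation}
Moreover, $f_V$ is nondecreasing in $V$, and $\psi_V$, extended by zero, is continuous in $V$ for the topology of locally uniform convergence.
\end{theorem}

Next we identify the bubbles that are spherical caps. Let $P_{3/2}$ be the Legendre function, and let $\pi-\vartheta_*$ be the first positive zero of $\vartheta\mapsto P_{3/2}'(\cos\vartheta)$. Then $\vartheta_*\approx65.2^\circ$ is the half-angle of Garabedian's cone~\cite{Garabedian85,VW}.

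\begin{theorem}[Shape of the nose]\label{nose theorem}
There exists $V_*\in(0,\infty)$ such that the following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item \textup{(Round)} If $V>V_*$, then $x_0=0$. Near the nose the surface is a $C^1$ graph
\[
  x=\frac{r^2}{2R}+o(r^2)
\]
for some $R=R(V)\in(0,\infty)$.
\item \textup{(Conical)} If $V=V_*$, then $x_0=0$ and $f(x)\sim x\tan\vartheta_*$ as $x\searrow0$.
\item \textup{(Cusped)} If $V<V_*$, then $x_0>0$ and $f(x)=o(x-x_0)$ as $x\searrow x_0$.
\end{enumerate}
\end{theorem}

In dimensional terms, a given volume $\mathcal V$ of gas can rise as a round bubble at precisely the speeds $U<(8g^3\mathcal V/V_*)^{1/6}$. For such a bubble the Froude number $U/\sqrt{gR}$ equals $\sqrt{2/R}$ in our units.

\begin{theorem}[Davies--Taylor law]\label{Froude theorem}
The Froude number $V\mapsto\sqrt{2/R(V)}$ is a continuous, strictly decreasing bijection from $(V_*,\infty)$ onto $(0,\infty)$. In particular, exactly one bubble satisfies \eqref{DT law}, and the same is true if $\frac23$ is replaced by any other positive number.
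\end{theorem}

\begin{remark}
These theorems concern the free streamline model. Real wakes recirculate or are turbulent~\cite{WP}, and Theorem~\ref{Froude theorem} shows that the observed constant must be selected by some effect outside the model. Uniqueness is asserted in the class of Definition~\ref{bubble definition}. We make no claim about solutions that are not axisymmetric or whose radius is not monotone.
\end{remark}

\subsection{Outline of the argument and plan of the paper}

Following Weinstein~\cite{Weinstein}, we work with $\Psi=2\psi/r^2$, which is harmonic when viewed as an axisymmetric function on $\R^5$. Section~\ref{preliminaries section} records this reformulation and the facts we need about minimizers of the Alt--Caffarelli functional.

Uniqueness is proved in Section~\ref{uniqueness section} by dilating one bubble and sliding it onto another, in the tradition of Gilbarg~\cite{Gilbarg} and Serrin~\cite{Serrin}. This requires knowing which of two wakes is wider at infinity. The law \eqref{wake law} is the one found by Levinson~\cite{Levinson} for cavities, under an a priori assumption on the form of $f$. We derive it without such an assumption from the balance of momentum and the signs of $v$ and $1-u$.

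In Section~\ref{existence section} we minimize an energy of the type used in \cite{GS,AC} in a large cylinder, adjusting the position of the bottom to obtain the prescribed volume. We do not try to control the approximations at infinity. Instead we show that every bounded monotone limit of positive, finite volume has the correct far field, because Brownian motion in $\R^3$ cannot avoid a half-cylinder.

Section~\ref{nose section} treats the nose. Its shape is governed by the quantity
\begin{equation}\label{definition F}
  \Fr=\frac32\int_0^\infty\frac{\Psi(0,r)}{r^2}\,dr\in(0,\infty].
\end{equation}
An $\eps$-regularity lemma shows that $\Fr$ is continuous in $V$, and that if it is finite, then the nose is round with Froude number exactly $\Fr$. To handle the case $\Fr=\infty$, we use monotonicity to prove the optimal decay rate at a stagnation point before blowing up. This strategy was used for internal waves by Chen, Walsh and Wheeler~\cite{CWW}, although our proof of the decay is different. The blowup is then identified by a monotonicity formula as in \cite{Weiss,VW}.

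\section{Preliminaries}\label{preliminaries section}

\subsection{Notation}

We write $z=(x,r)$. A function of $z$ is also regarded as an axisymmetric function on $\R^3$ or $\R^5$, with $r$ the distance to the axis. Balls in $\R^5$ centered at the origin are denoted by $B_\rho$, and discs in the half-plane $\{r>0\}$ by $D_\delta(z)$. Along $S$, we let $s$ be arclength measured from the nose and $\theta\in[0,\pi/2]$ the angle between the tangent and the $x$-axis.

Set $\Psi=2\psi/r^2$ in $\Omega$, and extend $\psi$ and $\Psi$ by zero. Then
\begin{equation}\label{velocity}
  u=\Psi+\tfrac12 r\Psi_r,\qquad v=-\tfrac12 r\Psi_x .
\end{equation}
The equation for $\psi$ says that $\Psi$ is harmonic in $\R^5$, and the condition $q=Q$ on $S$ becomes
\[
  |\nabla\Psi|=G,\qquad G:=2Q/r .
\]
The Cartesian components of the velocity are harmonic in $\R^3$. In particular, $u$ is harmonic and $q$ is subharmonic there.

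\subsection{Some tools from elliptic theory}

The axis is a polar set in both $\R^3$ and $\R^5$. It is therefore removable for locally bounded harmonic and subharmonic functions, it carries none of their Riesz mass, and it can be ignored in the maximum principle~\cite{AG}. We use these facts without comment. We also use that
\begin{equation}\label{means}
  \text{the means of a bounded subharmonic $w$ on $\R^n$ over balls of radius $\rho\to\infty$ tend to $\sup w$.}
\end{equation}
Indeed, each value of $w$ is at most the mean over a ball centered at that point, and moving the center changes the mean by $o(1)$.

\begin{lemma}[Half-cylinders]\label{cylinder lemma}
If $w\ge0$ is bounded and subharmonic on $\R^3$ and vanishes on $\{x\ge1,\ r\le a\}$ for some $a>0$, then $w\equiv0$.
\end{lemma}

\begin{proof}
Let $M=\sup w$, and let $\tilde w$ be the sum of $w$ and its reflection in the plane $x=1$. Then $\tilde w\le M$ on $\{r\le a\}$. The maximum principle for bounded functions on $\{a<r<b\}$, with $b$ large, gives $\tilde w\le M+\eps\log(r/a)$ for each $\eps>0$. Hence $\tilde w\le M$ everywhere. By \eqref{means} the means of $\tilde w$ tend to $2M$, so $M=0$.
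\end{proof}

For axisymmetric functions on an axisymmetric set $\mathcal O\subset\R^5$, define
\[
  J(\Psi;\mathcal O)=\int_{\mathcal O}\big(|\nabla\Psi|^2+G^2\chi_{\{\Psi>0\}}\big).
\]
Up to a null Lagrangian and a constant factor, this is $\iint(|\nabla\psi|^2/r+rQ^2\chi_{\{\psi>0\}})\,dx\,dr$. We call $\Psi\ge0$ a \emph{minimizer} in an open subset of the half-plane if it minimizes $J$ under perturbations with compact support in that set. In rescaled problems, $Q$ will be replaced by other continuous nonnegative functions.

The next theorem collects the standard local theory of Alt and Caffarelli~\cite{AC}. See \cite{ACFgravity,ACFaxial} and \cite[Chapter 3]{Friedman} for the axisymmetric functional, and \cite{STV} for general variable coefficients in the plane. On the discs considered, the weight $r^3$ is smooth and comparable to a constant.

\begin{theorem}[Alt--Caffarelli]\label{AC theorem}
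Let $\Psi$ be a minimizer in $D_\delta=D_\delta(z_1)$, where $z_1=(x_1,r_1)$ and $\delta\le r_1/2$. The following hold with universal constants $C$ and $\alpha$.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{AC Lipschitz} $\Psi$ is locally Lipschitz and subharmonic. It is harmonic in $\{\Psi>0\}$ and in the interior of $\{G=0\}$, and
\[
  \sup_{D_{\delta/2}}|\nabla\Psi|\le C\Big(\delta^{-1}\sup_{D_\delta}\Psi+\sup_{D_\delta}G\Big).
\]
\item\label{AC growth} If $\Psi(z_1)=0$, then $\sup_{D_{\delta/2}}\Psi\le C\delta\sup_{D_\delta}G$. If $\Psi(z_1)>0$, then $\sup_{D_\delta}\Psi\ge C^{-1}\delta\inf_{D_\delta}G$.
\item\label{AC regularity} If $G>0$ and $\delta|\nabla\log G|\le1$ on $D_\delta$, then $\partial\{\Psi>0\}\cap D_{\delta/2}$ consists of disjoint $C^{1,\alpha}$ arcs, along which the unit tangent has H\"older seminorm at most $C\delta^{-\alpha}$. The function $\Psi$ is $C^{1,\alpha}$ up to these arcs and satisfies $|\nabla\Psi|=G$ on them.
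\item\label{AC compactness} A locally uniform limit of minimizers, whose coefficients $G$ converge locally uniformly, is a minimizer for the limiting coefficient.
\end{enumerate}
\end{theorem}

Finally, a $C^{1,\alpha}$ free boundary on which $|\nabla\Psi|=G$ is real analytic wherever $G$ is positive and real analytic~\cite{KN,AC}. For a bubble this applies at all points of $S$ with $x\neq1$.

\section{The wake and uniqueness}\label{uniqueness section}

Throughout this section we consider arbitrary bubbles, which are not assumed to be minimizers.

\subsection{Basic properties}

\begin{lemma}[Signs and concavity]\label{basic lemma}
Every bubble satisfies $0<\Psi\le1$, $q\le1$ and $v\ge0$ in $\Omega$, and $(u,v)=Q(\cos\theta,\sin\theta)$ on $S$. The function $f$ is strictly concave on $[1,\infty)$, and $f'\to0$. Moreover, $1-\Psi$ is the Newtonian potential in $\R^5$ of the measure $\mu=\Delta\Psi$, which acts on axisymmetric functions by
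\begin{equation}\label{Riesz measure}
  \int\zeta\,d\mu=4\pi^2\int_S\zeta\,Qr^2\,ds .
\end{equation}
\end{lemma}

\begin{proof}
We have $\psi(x,r)=\int_{f(x)}^r r'u(x,r')\,dr'$. Hence $\Psi$ is bounded, and $\psi>0$ in $\Omega$ outside a bounded set. The maximum principle gives $\psi>0$ in $\Omega$, which fixes the direction of the velocity on $S$. Both $q$ and the negative part of $v$ are subharmonic in $\R^3$, the latter because $\Delta v=v/r^2$. Therefore $q\le1$ and $v\ge0$, and $u\le1$ gives $\Psi\le1$.

On a smooth arc of $S$, irrotationality gives $\partial_nq=q\,d\theta/ds$, where $n$ points into the liquid. If the arc lies in $\{x\ge1\}$, then $q$ attains its maximum there, and $q$ is not constant because $x_0<1$. By the Hopf lemma,
\begin{equation}\label{concavity}
  d\theta/ds<0\qquad\text{on every smooth arc of }S\cap\{x\ge1\}.
\end{equation}
This proves the concavity, and $f'\to0$ follows from the condition at infinity.

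Formula \eqref{Riesz measure} restates $|\nabla\Psi|=2Q/r$, since the unit sphere in $\R^4$ has area $2\pi^2$. Lastly,
\begin{equation}\label{blowdown}
  \Psi(\rho z)\to1\quad\text{as }\rho\to\infty\qquad\text{for every $z$ off the axis.}
\end{equation}
So $1-\Psi$ is a bounded superharmonic function with infimum zero, and it is a potential by the Riesz decomposition theorem.
\end{proof}

Let $x_0<x_1<x_2$ and $\delta>f(x_2)$. The circulation around $\{x_1<x<x_2,\ f(x)<r<\delta\}$ vanishes, and $dx\le ds\le dx+dr$ on $S$. Hence
\begin{equation}\label{circulation}
  \Big|\int_{x_1}^{x_2}\big(u(x,\delta)-Q(x)\big)\,dx\Big|\le3\delta\sup q,
\end{equation}
where the supremum is over that region. Thus a cavity that collapses onto the axis still prescribes the velocity there.

\begin{lemma}[Value at the nose]\label{nose value lemma}
Every bubble satisfies $\limsup_{z\to(x_0,0)}\Psi(z)=Q(x_0)$. If $x_0>0$, then $f(x)=o(x-x_0)$ as $x\searrow x_0$.
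\end{lemma}

\begin{proof}
Let $a$ be the upper limit and $\Psi_\rho(z)=\Psi((x_0,0)+\rho z)$. The means of $\Psi$ over balls centered at the nose are at least $a$, so $\Psi_\rho\to a$ in $L^1_{\rm loc}(\R^5)$ as $\rho\to0$. By \eqref{velocity} we have $|\nabla\Psi|\le C/r$, so the convergence is locally uniform off the axis. Also, $\Delta\Psi_\rho\to0$ weakly as measures. There is nothing to prove if $a=x_0=0$, so assume that one of them is positive.

Suppose that $f(x_j)\ge\delta(x_j-x_0)$ for some $\delta>0$ and $x_j\searrow x_0$, and take $\rho=f(x_j)$. Then the free boundary of $\Psi_\rho$ contains a point with $r=1$ and $0\le x\le1/\delta$. This contradicts the uniform convergence if $a>0$. If $x_0>0$, then by \eqref{Riesz measure} the arc of unit length following this point has mass at least $4\pi^2Q(x_0)$, which is again a contradiction. Thus $f(x)=o(x-x_0)$.

By interior estimates, the rescaled velocities now converge to $(a,0)$ locally uniformly off the axis. Applying \eqref{circulation} to the rescaled flows on $[1,2]$ gives $|a-Q(x_0)|\le3\delta$ for every $\delta>0$.
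\end{proof}

\subsection{Growth of the wake}

Fix a bubble. In this subsection constants may depend on it, and $t$ is large. Concavity gives
\begin{equation}\label{doubling}
  f'(x)\le 2f(x)/x,\qquad f(\lambda x)\le\lambda^2f(x)\qquad\text{for }x\ge2,\ \lambda\ge1 .
\end{equation}
Set
\[
  A=f^2,\qquad \ell(t)=\log\frac{t}{f(t)},\qquad \phi=\frac{r^2}{2}-\psi=\frac{r^2}{2}(1-\Psi),\qquad w=rv .
\]
Then $\ell(t)\to\infty$. In $\Omega$ we have $\phi_x=w$ and $\phi_r=r(1-u)$, so $\phi$ is nonnegative and nondecreasing in both variables. Errors will be measured by
\[
  E(t)=\frac{A(t)}{t}+t\sup\{1-u(z):z\in\Omega,\ |z|\ge t/2\}.
\]

\begin{lemma}[Momentum balance]\label{momentum lemma}
Let $0<\eps\le1/2$, and let $w_-$ and $w_+$ be the minimum and maximum of $f\sin\theta$ over $|x-t|\le\eps t$. Then
\[
  w_-^2\,\ell(t)-C_\eps E(t)^2\le\frac{V}{2\pi}\le w_+^2\,\ell(t)+C_\eps E(t)^2 .
\]
\end{lemma}

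\begin{proof}
Write $E=E(t)$. Since $u_r=v_x$ and $(rv)_r=-ru_x$, we have
\[
  \partial_x\big(r(1-u)^2-rv^2\big)-\partial_r\big(2rv(1-u)\big)=0\qquad\text{in }\Omega .
\]
Integrate this over $\Omega\cap\{|x|<t,\ r<t\}$. The outward flux through $S$ is
\[
  \int_S(1-Q^2)\,r\,dr=\frac12\int_{x_0}^1(1-x)\,dA(x)=\frac{V}{2\pi}.
\]
On the sides $x=-t$ and $r=t$, interior estimates for the harmonic function $1-u$ give $|\nabla u|\le CE/t^2$. Since $|\nabla w|=r|\nabla u|$ and $w(-t,0)=0$, it follows that $v\le CE/t$ on these two sides. Also $1-u\le E/t$ on them and on the side $x=t$. Therefore
\begin{equation}\label{drag}
  \int_{f(t)}^t w(t,r)^2\,\frac{dr}{r}=\frac{V}{2\pi}+O(E^2).
\end{equation}

Both $w=-\psi_x$ and the constants solve the equation for $\psi$. Hence $(w-w_+)/r^2$ and $(w_--w)/r^2$ are harmonic in $\R^5$ in the liquid part of the slab $|x-t|<\eps t$. They are nonpositive on $S$, where $w=f\sin\theta$, so their positive parts extend by zero to subharmonic functions in the slab. By \eqref{doubling} we have $w_\pm\le CE$, and for $r\le2t$,
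\[
  \int_{|x-t|<\eps t}\phi_x(x,r)\,dx\le\phi(2t,2t)\le\tfrac12A(2t)+2tE\le CtE .
\]
Thus both subharmonic functions have integral at most $Ct^3E$ over the part of the slab where $r<2t$. The mean value inequality on balls of radius $\eps t$ gives
\[
  w_--C_\eps E\,r^2/t^2\le w(t,r)\le w_++C_\eps E\,r^2/t^2\qquad\text{for }f(t)<r\le t .
\]
Inserting these bounds into \eqref{drag} proves the lemma.
\end{proof}

\begin{lemma}[Decay of the error]\label{error lemma}
$E(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Take $\eps=1/2$ and $t=2x/3$ in Lemma~\ref{momentum lemma}. Then $w_-\ge f(x/3)\sin\theta(x)\ge A'(x)/C$, and $\ell\to\infty$, so
\begin{equation}\label{A prime}
  A'(x)=o\big(1+E(2x/3)\big).
\end{equation}
We combine this with two upper bounds for $E$.

For the first, let $2^n\le t<2^{n+1}$. On the wake boundary $1-u=1-\cos\theta\le(f')^2$. By the maximum principle in $\R^3$,
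\[
  1-u(z)\le f'(2^n)^2+\frac{C}{|z|}\Big(1+\sum_{k=1}^{n-1}2^kf'(2^k)^2\Big)\qquad\text{in }\Omega,
\]
because the right-hand side is superharmonic and the inequality holds on $S$ and at infinity. Now $f'$ is decreasing and $(f')^2\le A'/x$ by \eqref{doubling}, so
\[
  E(t)\le CI(t),\qquad I(t)=1+\int_2^t\frac{A'(x)}{x}\,dx .
\]
By \eqref{A prime}, $xI'=A'=o(I)$. Hence $I=O(x^{1/2})$ and $A=O(x^{3/2})$.

For the second bound, let $\beta(t)=\int_t^\infty A(x)x^{-3}\,dx$, and note that $A(t)\le2t^2\beta(t)$. For $|x|\le2t$, the potential representation in Lemma~\ref{basic lemma} gives
\[
  1-\Psi(x,2t)\le C\int_S\frac{A(x')}{(t+x')^3}\,ds'\le C\beta(t),
\]
and therefore
\[
  \int_{f(x)}^{2t}(1-u)\,r\,dr\le\phi(x,2t)\le Ct^2\beta(t).
\]
On $S\cap\{|z|\ge t/4\}$ we have $1-u\le f'(t/8)^2\le C\beta(t)$. So $(1-u-f'(t/8)^2)_+$, extended by zero, is subharmonic in $\{|z|>t/4\}\subset\R^3$. By the mean value inequality it is at most $C\beta(t)$ on $|z|=t/2$, and by the maximum principle the same holds for $|z|\ge t/2$. Thus
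\begin{equation}\label{E beta}
  E(t)\le Ct\beta(t).
\end{equation}
Since $\beta(2x/3)\le C\beta(x)$, \eqref{A prime} now gives
\begin{equation}\label{A prime beta}
  A'(x)=o\big(1+x\beta(x)\big).
\end{equation}

Choose $x_1$ so that $A'\le\frac12(1+x\beta)$ on $[x_1,\infty)$, and let $a=1+2A(x_1)/x_1$. Suppose that $A\le ax+bx^{3/2}$ on $[x_1,\infty)$, which is true for some $b$ by the first bound. Then $x\beta\le a+2bx^{1/2}$, and integration yields $A\le ax+\frac23bx^{3/2}$. Iterating, we find $A\le ax$ and so $x\beta\le a$. By \eqref{A prime beta}, $A'\to0$. Hence $x\beta(x)\to0$, and \eqref{E beta} finishes the proof.
\end{proof}

\begin{theorem}[Wake asymptotics]\label{wake theorem}
Every bubble of volume $V$ satisfies \eqref{wake law}.
\end{theorem}

\begin{proof}
Let $\lambda=(1+\eps)/(1-\eps)$. Since $f$ increases and $\theta$ decreases to zero, \eqref{doubling} gives
\[
  2w_-\ge(\lambda^{-2}-o(1))\,A'((1+\eps)t),\qquad 2w_+\le\lambda^2A'((1-\eps)t).
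\]
Also $\ell((1\pm\eps)t)\sim\ell(t)$. Apply Lemmas~\ref{momentum lemma} and~\ref{error lemma}, and let $t\to\infty$ and then $\eps\to0$. This shows that $(A')^2\ell\to2V/\pi$. Since $\ell\le\log x+C$, we obtain $x/(C\sqrt{\log x})\le A\le Cx$ for large $x$, and so $\ell\sim\frac12\log x$. Therefore $A'\sim(4V/\pi)^{1/2}(\log x)^{-1/2}$, and \eqref{wake law} follows by integration.
\end{proof}

\subsection{Proof of uniqueness}

\begin{theorem}[Comparison]\label{comparison theorem}
If two bubbles have volumes $V_1\ge V_2$, then $f_1\ge f_2$ and $\Psi_1\le\Psi_2$. In particular, there is at most one bubble of each volume. If $V_1>V_2$, then $\Psi_1<\Psi_2$ on $\Omega_1\cup S_1$ and on the axis above the first nose.
\end{theorem}

\begin{proof}
Fix $\lambda>1$. For $t\ge0$ let $\xi_t(x)=1+(x+t-1)/\lambda$ and
\[
  \Psi^t(x,r)=\Psi_1(\xi_t(x),r/\lambda),\qquad f^t=\lambda f_1\circ\xi_t,\qquad Q^t=Q\circ\xi_t .
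\]
Then $\Psi^t$ is harmonic in $\Omega^t=\{r>f^t(x)\}$, and $|\nabla\Psi^t|=2Q^t/r$ on its free boundary. We have $Q^t\ge Q$, with strict inequality on $[0,1)$. By Theorem~\ref{wake theorem},
\[
  f^0(x)/f_2(x)\to(\lambda^2V_1/V_2)^{1/4}>1\qquad\text{as }x\to\infty .
\]
So there is $x_1>1$ such that $f^t\ge f^0>f_2$ on $[x_1,\infty)$ for all $t\ge0$. As $f_1$ is unbounded, $f^t\ge f_2$ on $\R$ for large $t$. From now on let $t\ge0$ be the least value with this property.

The function $(\Psi^t-\Psi_2)_+$ is subharmonic on $\R^5$ and at most $1-\Psi_2$. By \eqref{means} and \eqref{blowdown} it vanishes. Since the wakes differ, $\Psi^t<\Psi_2$ in $\Omega^t$.

Let $(x_0,0)$ be the nose of the second bubble. If $f^t(x)=f_2(x)$ for some $x>x_0$, then the Hopf lemma, which is valid in $C^{1,\alpha}$ domains, gives $Q^t(x)<Q(x)$. If $f^t(x_0)=0$, then the two noses coincide, and Lemma~\ref{nose value lemma} gives $Q^t(x_0)\le Q(x_0)$. Both conclusions are false. Hence $f^t>f_2$ on $[x_0,x_1]$, and the minimality of $t$ forces $t=0$. Letting $\lambda\searrow1$ gives $f_1\ge f_2$ and $\Psi_1\le\Psi_2$.

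If $V_1>V_2$, the strict inequality in the liquid follows from the strong maximum principle. If $S_1$ met $S_2$, then the gradients would agree at the common point, contradicting the Hopf lemma.
\end{proof}

\section{Existence}\label{existence section}

Call a minimizer \emph{monotone} if it is nonincreasing in $x$ and nondecreasing in $r$. For such a function we set $f(x)=\sup\{r>0:\Psi(x,r)=0\}$, with $\sup\emptyset=0$, and we call $\pi\int_0^1f^2$ its volume. The function $f$ is nondecreasing. If monotone minimizers $\Psi_j$ converge to $\Psi$ locally uniformly off the axis, then
\begin{equation}\label{f convergence}
  f_j(x)\to f(x)\in[0,\infty]\qquad\text{at every continuity point $x>0$ of $f$.}
\end{equation}
Indeed, if $r>f(x)$, then $\Psi_j(x,r)>0$ for large $j$. If $r<f(x)$, then $\Psi$ vanishes near $(x,r)$, and so $\Psi_j(x,r)=0$ for large $j$ by Theorem~\ref{AC theorem}\ref{AC growth}.

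\subsection{The truncated problem}

For $b,N\ge2$, let
\[
  \cyl=\{-b<x<N,\ r<b\}\subset\R^5,\qquad \gamma(x)=3\min\{1,(N-x)_+\}.
\]
The factor $3$ is chosen for use in Hardy's inequality below. It will have no effect on the far field of the limit.

\begin{lemma}[Monotone minimizers]\label{truncated lemma}
The functional $J(\,\cdot\,;\cyl)$ has exactly one minimizer $\Psi_{b,N}$ among axisymmetric functions in $\gamma+H^1_0(\cyl)$. It is monotone and satisfies $0\le\Psi_{b,N}\le\gamma$.
\end{lemma}

\begin{proof}
Since $G\in L^2(\cyl)$, the direct method gives a minimizer. Any minimizer $\Psi$ takes values in $[0,3]$ by truncation. It is subharmonic and $\gamma$ is concave on $(-b,N)$, so $\Psi\le\gamma$. Away from the axis it is continuous up to the boundary~\cite[Chapter 7]{Giusti}. Consequently $\{\Psi>0\}$ is connected, as a subset of the half-plane. Indeed, a single component contains a neighborhood of the part of $\partial\cyl$ where $\gamma>0$, and setting $\Psi=0$ on any other component would lower the energy.

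We now slide as in \cite{ACFaxial}. Let $\Psi_1$ and $\Psi_2$ be minimizers, extended by $3$ for $x<-b$ and by $0$ for $x>N$. For $0<t<1$, the function $\Psi^t=\Psi_1(\,\cdot+t,\cdot\,)$ minimizes the translated functional $J^t$, whose coefficient is $G(\,\cdot+t,\cdot\,)\ge G$. The functions $\Phi=\max\{\Psi^t,\Psi_2\}$ and $\min\{\Psi^t,\Psi_2\}$ are admissible for $J$ and $J^t$ respectively, and
\[
  J(\Phi)+J^t(\min\{\Psi^t,\Psi_2\})\le J(\Psi_2)+J^t(\Psi^t).
\]
Hence $\Phi$ is a minimizer. On the connected set $\{\Psi_2>0\}$, the difference $\Phi-\Psi_2$ is harmonic, and it vanishes on the nonempty part where $x>N-t$. So it vanishes on all of $\{\Psi_2>0\}$. This set is therefore open and closed in the connected set $\{\Phi>0\}$, and thus $\Phi=\Psi_2$. We have shown that $\Psi^t\le\Psi_2$, which gives both uniqueness and monotonicity in $x$.

For monotonicity in $r$, replace $\gamma-\Psi\ge0$ by its symmetric decreasing rearrangement on each four-dimensional slice $x=\text{const}$. In the identity
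\[
  \int_\cyl|\nabla\Psi|^2=\int_\cyl|\nabla(\gamma-\Psi)|^2-2\int_\cyl\gamma'\,\partial_x(\gamma-\Psi)+\int_\cyl(\gamma')^2,
\]
the first term on the right does not increase, by the P\'olya--Szeg\H{o} inequality. The second depends only on the integrals over the slices and is unchanged. The zero set in each slice becomes a centered ball of the same measure, and $G$ is nonincreasing in $r$, so $\int G^2\chi_{\{\Psi>0\}}$ does not increase. By uniqueness, the rearrangement leaves $\Psi$ unchanged.
\end{proof}

\begin{lemma}[Prescribing the volume]\label{volume lemma}
Let $V>0$. For all large $b$ there is $N_b\ge2$ such that $\Psi_{b,N_b}$ has volume $V$, and $N_b\to\infty$ as $b\to\infty$.
\end{lemma}

\begin{proof}
Let $V(b,N)$ be the volume of $\Psi_{b,N}$. We first check that it is continuous in $N$. If $N_j\to N$, compose $\Psi_{b,N}$ with the piecewise affine change of $x$ that takes $-b,N_j-1,N_j$ to $-b,N-1,N$. This gives admissible functions for $N_j$ whose energies tend to that of $\Psi_{b,N}$. By lower semicontinuity and uniqueness, $\Psi_{b,N_j}\to\Psi_{b,N}$ weakly in $H^1$. The convergence is locally uniform off the axis by Theorem~\ref{AC theorem}\ref{AC Lipschitz}, and \eqref{f convergence} gives the continuity.

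Next, comparing the energies of $\Psi=\Psi_{b,N}$ and $\gamma$ gives
\[
  \int_\cyl|\nabla\Psi|^2\le C_b+4\int_{K}r^{-2},\qquad K=\{\Psi=0\}\cap\{x<N-1\},
\]
with $C_b$ independent of $N$. Hardy's inequality in $\R^4$ has constant $1$. Applied to $3-\Psi$ on the slices with $x<N-1$, it bounds the left-hand side from below by $9\int_Kr^{-2}$. Hence
\[
  5\pi^2(N-2)f(1)^2\le5\int_Kr^{-2}\le C_b,
\]
and $V(b,N)\to0$ as $N\to\infty$ with $b$ fixed.

Finally, compare $\Psi_{b,N}$ with the harmonic function on the half-ball $\{|z-(N,0)|<b,\ x<N\}$ that equals $0$ on the flat part of the boundary and $3$ on the curved part. This gives $\Psi_{b,N}\le C(N-x)/b$ on the concentric half-ball of radius $b/2$. By Theorem~\ref{AC theorem}\ref{AC growth}, it follows that $V(b,N)\to\infty$ as $b\to\infty$, uniformly for $N$ in bounded sets. The intermediate value theorem now provides $N_b$, and necessarily $N_b\to\infty$.
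\end{proof}

\subsection{Proof of existence}

Let $\Psi\not\equiv0$ be a bounded monotone minimizer in the whole half-plane. By \eqref{means}, its zero set has density zero at infinity in $\R^5$. For every $x_1$, this set contains $\{x\ge x_1,\ r<f(x_1)\}$. Therefore
\begin{equation}\label{thin}
  f\text{ is finite, and }f(x)=o(x)\text{ as }x\to\infty .
\end{equation}

\begin{lemma}[Far field]\label{far field lemma}
A bounded monotone minimizer in the half-plane with volume in $(0,\infty)$ is a bubble, and its profile $f$ is strictly increasing on $[x_0,\infty)$.
\end{lemma}

\begin{proof}
As the volume is finite, $\Psi\not\equiv0$. In $\{x<0\}$ the function $\Psi$ is harmonic, and by monotonicity it does not vanish identically, so it is positive there. If $\Psi(0,r)=0$ for some $r>0$, then Theorem~\ref{AC theorem}\ref{AC growth} would give $\Psi(-\delta,r)=O(\delta^{3/2})$, contradicting the Hopf lemma. So the free boundary $S$ lies in $\{x>0\}$, and Theorem~\ref{AC theorem}\ref{AC regularity} applies to it. It is the graph of $f$ with any jumps filled in, and it starts from a point $(x_0,0)$. Here $x_0<1$ because the volume is positive.

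Theorem~\ref{AC theorem}\ref{AC Lipschitz} with $\delta=r/2$ gives $|\nabla\Psi|\le C/r$, so $q$ is bounded by \eqref{velocity}. On $S$ we have $q=Q\le1$. Applying Lemma~\ref{cylinder lemma} to $(q-1)_+$, extended by zero, shows that $q\le1$. The proof of \eqref{concavity} now applies. Thus $S\cap\{x\ge1\}$ contains no straight segment, and $f$ is concave on $(1,\infty)$. The analytic arc $S\cap\{x<1\}$ joins $(x_0,0)$ to a point with $x=1$ and $r>0$, so it contains no segment parallel to either coordinate axis. Hence $f$ is continuous, and it is strictly increasing on $[x_0,\infty)$.

By concavity and \eqref{thin}, $\theta\to0$ along $S$. Given $\eps>0$, we may therefore choose $C_\eps$ so that $1-u\le\eps+C_\eps/|z|$ on $S$. Lemma~\ref{cylinder lemma}, applied to $(1-u-\eps-C_\eps/|z|)_+$, extends this inequality to $\Omega$. Together with $q\le1$, it gives $(u,v)\to(1,0)$ at infinity.
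\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence theorem}]
By Lemma~\ref{volume lemma} and Theorem~\ref{AC theorem}, a subsequence of $\Psi_{b,N_b}$ converges, locally uniformly off the axis, to a bounded monotone minimizer $\Psi$ in the half-plane. By \eqref{f convergence} and Fatou's lemma its volume is at most $V$, so $\Psi\not\equiv0$. Then \eqref{thin} and \eqref{f convergence} show that the approximating profiles are uniformly bounded on $[0,1]$. By dominated convergence the volume of $\Psi$ is exactly $V$, and Lemma~\ref{far field lemma} shows that $\Psi$ is a bubble.

Uniqueness and monotonicity in $V$ are given by Theorem~\ref{comparison theorem}. The properties of $f_V$ follow from Lemmas~\ref{basic lemma} and~\ref{far field lemma} and Theorem~\ref{wake theorem}. If $V_j\to V\in(0,\infty)$, the argument of the previous paragraph shows that every subsequential limit of $\Psi_{V_j}$ is a bubble of volume $V$. This proves the continuity.
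\end{proof}

\section{The nose and the Davies--Taylor law}\label{nose section}

We now know that every bubble is a monotone minimizer with $0\le\Psi\le1$. In this section, constants denoted by $C$ do not depend on the bubble. Let $X=f^{-1}$, so that $S=\{x=X(r)\}$, and define
\[
  m(t)=\frac{\Psi(-t,0)}{t}\qquad\text{for }t>0 .
\]
The Poisson formula in the half-space $\{x<0\}\subset\R^5$ reads
\begin{equation}\label{Poisson}
  m(t)=\frac32\int_0^\infty\frac{\Psi(0,r)\,r^3}{(t^2+r^2)^{5/2}}\,dr .
\end{equation}
So $m$ is decreasing, and $m(0+)$ is the quantity $\Fr$ in \eqref{definition F}. On $B_{kt}$, monotonicity gives $\Psi(x,r)\le\Psi(-kt,r)$. By Harnack's inequality in the half-space,
\begin{equation}\label{Harnack}
  \sup_{B_{kt}}\Psi\le C_k\,t\,m(t)\qquad\text{for all }t>0,\ k\ge1 .
\end{equation}

\subsection{Round noses}

The problem near the origin is invariant under $\Psi\mapsto\rho^{-1/2}\Psi(\rho\,\cdot\,)$. The next lemma says that smallness in this scaling at one radius implies linear decay.

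\begin{lemma}[$\eps$-regularity]\label{epsilon lemma}
There is a universal $\eps_*>0$ such that, if $\rho^{1/2}m(\rho)\le\eps_*$ for some $\rho\le1$, then $\Fr\le12m(\rho)$ and
\[
  X(r)\le Cm(\rho)^2r^2,\qquad \Psi(0,r)\le Cm(\rho)^3r^2\qquad\text{for }0<r\le\rho .
\]
\end{lemma}

\begin{proof}
We first claim that there is a universal $\eps_0>0$ such that
\begin{equation}\label{one scale}
  r\le1,\ \ r^{1/2}m(r)\le\eps_0\quad\Longrightarrow\quad X(r)\le Cm(r)^2r^2,\ \ \Psi(0,r)\le Cm(r)^3r^2 .
\end{equation}
If $\Psi(r,r)>0$, then Theorem~\ref{AC theorem}\ref{AC growth} with $\delta=r/2$ and \eqref{Harnack} give $r^{1/2}\le Crm(r)$. This is false for small $\eps_0$, so $X(r)\le r$. The arc of $S$ of length $r$ that follows the point $(X(r),r)$ then lies in $B_{3r}$. Using \eqref{Riesz measure}, and testing $\mu=\Delta\Psi$ against a cutoff function, we find
\[
  4\pi^2X(r)^{1/2}r^3\le\mu(B_{3r})\le Cr^3\sup_{B_{4r}}\Psi\le Cr^4m(r).
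\]
This is the first bound in \eqref{one scale}, and it gives $X(r)\le r/4$ for small $\eps_0$. Theorem~\ref{AC theorem}\ref{AC growth} at $(X(r),r)$, with $\delta=2X(r)$, now yields $\Psi(0,r)\le CX(r)^{3/2}/r$. The claim follows.

Let $\Lambda=12m(\rho)$, and take $\eps_*\le\eps_0/12$. Suppose that $t\le\rho$ and $m(t)\le\Lambda$. Then \eqref{one scale} applies for all $r\in[t,\rho]$. Split the integral \eqref{Poisson} at $t$ and $\rho$, and use that $\Psi(0,\cdot\,)$ is nondecreasing. This gives
\[
  m(t)\le\frac{3\Psi(0,t)}{8t}+\frac32\int_t^\rho\frac{\Psi(0,r)}{r^2}\,dr+2^{5/2}m(\rho)\le C\rho\Lambda^3+\frac{\Lambda}{2}\le\frac{3\Lambda}{4},
\]
provided that $\eps_*$ is small. By continuity, $m\le\Lambda$ on $(0,\rho]$, and \eqref{one scale} gives the remaining bounds.
\end{proof}

\begin{lemma}[Curvature at the nose]\label{round lemma}
If $\Fr<\infty$, then $X(r)\sim\Fr^2r^2/4$ and $X'(r)\to0$ as $r\searrow0$. Thus the nose is round, with $\sqrt{2/R}=\Fr$.
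\end{lemma}

\begin{proof}
Lemma~\ref{epsilon lemma} applies for small $\rho$, so $X(r)$ and $\Psi(0,r)$ are $O(r^2)$. By \eqref{Harnack}, the functions $\Psi_\rho=\Psi(\rho\,\cdot\,)/\rho$ are bounded by $C\Fr|z|$. As $\rho\to0$ they tend to zero locally uniformly on $\{x\ge0\}$. On $\{x<0\}$, any subsequential limit is a nonnegative harmonic function with zero boundary values, which takes the value $\Fr$ at $(-1,0)$. Hence $\Psi_\rho\to\Fr\max\{-x,0\}$.

It follows that $\Delta\Psi_\rho$ converges weakly to $\Fr$ times Lebesgue measure on $\{x=0\}$. Evaluating on $\{|x|<1,\ r<1\}$ and using \eqref{Riesz measure}, we obtain
\[
  \frac{4\pi^2}{\rho^4}\int_{S\cap\{r<\rho\}}X^{1/2}r^2\,ds\longrightarrow\frac{\pi^2}{2}\,\Fr .
\]
Here $dr\le ds\le dr+dx$, and the integral with respect to $dx$ is $O(\rho^5)$. Therefore
\[
  \int_0^\rho X(r)^{1/2}r^2\,dr\sim\frac{\Fr\rho^4}{8}.
\]
The integrand is monotone, so this relation may be differentiated, and $X(r)^{1/2}\sim\Fr r/2$.

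For small $r$, Theorem~\ref{AC theorem}\ref{AC regularity} applies at $(X(r),r)$ with $\delta=X(r)/4$. By the asymptotics just proved, $X$ varies by $o(\delta)$ on $[r-\delta,r+\delta]$. The H\"older bound on the tangent then forces $X'(r)\to0$.
\end{proof}

\subsection{Conical noses}

\begin{lemma}[Decay at a stagnation point]\label{decay lemma}
If $x_0=0$, then $t^{1/2}m(t)\le C$ for all $t>0$.
\end{lemma}

\begin{proof}
Otherwise there are bubbles $\Psi_j$ with nose at the origin, and $t_j>0$, such that $M_j=t_j^{1/2}m_j(t_j)\to\infty$. The functions $\tilde\Psi_j=\Psi_j(t_j\,\cdot\,)/\Psi_j(-t_j,0)$ are locally bounded in $\R^5$ by \eqref{Harnack}. They are minimizers with $Q$ replaced by some $\tilde Q_j\le x_+^{1/2}/M_j$. By Theorem~\ref{AC theorem}\ref{AC Lipschitz} and \eqref{velocity}, their velocities are uniformly bounded on bounded sets, up to the axis.

A subsequence converges to a minimizer with $G=0$. This limit is harmonic off the axis, and hence on $\R^5$. It is nonnegative and equals $1$ at $(-1,0)$, so it is identically $1$. Thus $\tilde f_j\to0$ locally uniformly, and the velocities converge to $(1,0)$ off the axis. But $\tilde f_j>0$ on $[1,2]$, so \eqref{circulation} applies on this interval. In the limit it gives $1\le C\delta$ for every $\delta\in(0,1)$, which is impossible.
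\end{proof}

Garabedian's solution is the function $\PsiG$ that vanishes on the cone $\{r\le x\tan\vartheta_*\}$ and equals
\[
  \kappa\,|z|^{1/2}P_{3/2}'(-x/|z|)
\]
outside it. The constant $\kappa>0$ is determined by the condition $|\nabla\PsiG|=2x^{1/2}/r$ on the boundary of the cone.

\begin{lemma}[Blowup limit]\label{cone lemma}
If $x_0=0$ and $\Fr=\infty$, then $\rho^{-1/2}\Psi(\rho\,\cdot\,)\to\PsiG$ as $\rho\to0$, and $f(x)\sim x\tan\vartheta_*$ as $x\searrow0$. At most one bubble satisfies these hypotheses.
\end{lemma}

\begin{proof}
Lemmas~\ref{epsilon lemma} and~\ref{decay lemma} give $\eps_*\le\rho^{1/2}m(\rho)\le C$ for $\rho\le1$. In particular $\Psi\le C|z|^{1/2}$ by \eqref{Harnack}. Following \cite{Weiss,VW}, define
\[
  W(\rho)=\frac{1}{\rho^4}J(\Psi;B_\rho)-\frac{1}{2\rho^5}\int_{\partial B_\rho}\Psi^2\qquad\text{for }0<\rho<1 .
\]
This function is bounded below. Let $\hat\Psi$ be the extension of $\Psi|_{\partial B_\rho}$ that is homogeneous of degree $1/2$. We have $J(\Psi;B_\rho)\le J(\hat\Psi;B_\rho)$. Indeed, both functions are bounded and have gradients $O(1/r)$, so $\hat\Psi$ can be interpolated back to $\Psi$ inside $\{r<\delta\}$ at a cost of $O(\delta^2)$. Since $G^2$ is homogeneous of degree $-1$ in $B_1$, this inequality reads
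\[
  J(\Psi;B_\rho)\le\frac\rho4\int_{\partial B_\rho}\Big(|\nabla\Psi|^2-(\partial_\nu\Psi)^2+\frac{\Psi^2}{4\rho^2}+G^2\chi_{\{\Psi>0\}}\Big),
\]
where $\nu$ is the outer normal. Differentiating $W$ and inserting it, we find
\[
  W'(\rho)\ge\frac{1}{\rho^4}\int_{\partial B_\rho}\Big(\partial_\nu\Psi-\frac{\Psi}{2\rho}\Big)^2 .
\]
Hence $\int_{B_1}|z|^{-6}(z\cdot\nabla\Psi-\Psi/2)^2<\infty$.

This integral is invariant under the rescaling, so every subsequential limit $\Psi_0$ of $\rho^{-1/2}\Psi(\rho\,\cdot\,)$ is homogeneous of degree $1/2$. The limit is also a monotone minimizer for the coefficient $2x_+^{1/2}/r$, and $\Psi_0(-1,0)\ge\eps_*$. Its positivity set is therefore a cone around the negative $x$-axis. In that cone, separation of variables shows that $\Psi_0$ is a multiple of $|z|^{1/2}P'_{3/2}(-x/|z|)$. The cone ends at the first zero of this function, and Theorem~\ref{AC theorem}\ref{AC regularity} fixes the multiple. So $\Psi_0=\PsiG$. The argument for \eqref{f convergence} gives the asymptotics of $f$.

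Suppose that two bubbles with volumes $V_1>V_2$ satisfy the hypotheses. By Theorem~\ref{comparison theorem} and compactness, $\Psi_2\ge(1+\eps)\Psi_1$ on $\partial B_1$ for some $\eps>0$. The maximum principle in $B_1\cap\{\Psi_1>0\}$ extends this to $B_1$. Blowing up gives $\PsiG\ge(1+\eps)\PsiG$, which is false.
\end{proof}

\subsection{The critical volume and the range of the Froude number}

\begin{proof}[Proof of Theorems~\ref{nose theorem} and~\ref{Froude theorem}]
Write $\Fr(V)$ and $m_V$ for the quantities attached to $\Psi_V$. By \eqref{definition F} and Theorem~\ref{comparison theorem}, $\Fr$ is nonincreasing, and it is strictly decreasing where it is finite.

We claim that $\Fr\colon(0,\infty)\to(0,\infty]$ is continuous. It is lower semicontinuous by Fatou's lemma. If $\Fr(V)<\infty$, choose $\rho\le1$ with $\rho^{1/2}m_V(\rho)<\eps_*$. This inequality persists for $V'$ near $V$. By Lemma~\ref{epsilon lemma}, $\Psi_{V'}(0,r)/r^2$ is then bounded on $(0,\rho]$ uniformly in $V'$, and it is at most $r^{-2}$ elsewhere. Dominated convergence proves the claim.

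As $V\to\infty$ we have $f_V(1)\ge(V/\pi)^{1/2}\to\infty$. So $\Psi_V$ decreases to a bounded subharmonic function that vanishes on $\{x>1\}$, and this limit is zero by \eqref{means}. Thus $m_V(1)\to0$. Lemma~\ref{epsilon lemma} with $\rho=1$ gives $\Fr(V)\to0$.

Let $V_*=\inf\{V:\Fr(V)<\infty\}$, which is finite. For $V>V_*$, Lemma~\ref{round lemma} shows that the nose is round with Froude number $\Fr(V)$. By Lemma~\ref{decay lemma},
\begin{equation}\label{uniform decay}
  \Psi_V(-t,0)\le Ct^{1/2}\qquad\text{for all }t>0,\ V>V_* .
\end{equation}
As $V\searrow0$, we have $f_V(x)\to0$ for every $x<1$. Hence $\Psi_V$ increases to a function that extends to be positive and harmonic in $\{x<1\}$. Such a function cannot satisfy the bound in \eqref{uniform decay}, so $V_*>0$.

By continuity, $\Fr(V_*)=\infty$. Therefore $\Fr$ is a continuous, strictly decreasing bijection from $(V_*,\infty)$ onto $(0,\infty)$. This proves Theorem~\ref{Froude theorem} and Theorem~\ref{nose theorem}(a).

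The bound \eqref{uniform decay} passes to $V=V_*$. If that bubble had $x_0>0$, then $\Psi_{V_*}$ would be positive and harmonic near the origin, contradicting the bound. So $x_0=0$, and Lemma~\ref{cone lemma} gives part (b). Finally, if $V<V_*$, then $\Fr(V)=\infty$, and the last assertion of Lemma~\ref{cone lemma} forces $x_0>0$. Part (c) now follows from Lemma~\ref{nose value lemma}.
\end{proof}

\end{document}
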